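\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb R}
\newcommand{\xx}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\mol}{\overline m}
\newcommand{\mul}{\underline m}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Interpolation with log-concave weights]{Conjectures of Bernstein and Erd\H os\\ for weighted Lagrange interpolation\\ with log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagy, R\'ev\'esz and Szokol recently proved the Bernstein and Erd\H os Conjectures, together with a modified intertwining theorem, for Lagrange interpolation with the Hermite weight. We prove these three statements, in every degree, for every weight $e^{-Q}$ which vanishes at the ends of its interval and for which $Q'$ is a Pick function. On the real line we prove the Bernstein Conjecture in all sufficiently large degrees for the Freud weights $\exp(-|t|^\alpha)$, $\alpha\ge4$, and for every convex polynomial $Q$ of degree at least two.

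The conjectures do not extend to all log-concave weights: for each $n\ge2$ there is a convex polynomial $Q$ for which both fail in degree $n$. Moreover, the Gaussians are the only smooth weights on the line with the intertwining property in infinitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}

This paper investigates how far the Bernstein and Erd\H os Conjectures extend to interpolation with log-concave weights. We consider a weight $w=e^{-Q}$ on a bounded or unbounded interval $(a,b)$, a degree $n\ge1$, and node systems from
\[
S:=\{\xx=(x_0,\dots,x_n):\ a<x_0<\dots<x_n<b\}.
\]

Bernstein \cite{Bernstein} conjectured that on a compact interval the optimal nodes make all local maxima of the Lebesgue function equal. Erd\H os \cite{Erdos} added that for other nodes the smallest local maximum lies below the optimal value. Both conjectures were proved in 1978 by Kilgore \cite{Kilgore} and by de Boor and Pinkus \cite{BP}, who also found the stronger intertwining property. Kilgore went on to treat incomplete polynomials and polynomials with prescribed roots \cite{K84,K87}, that is, certain polynomial weights on a compact interval.

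On unbounded intervals the problem is harder. Szokol \cite{Szokol} showed that the nonsingularity statement behind the proofs in \cite{K91} is false. The conjectures were then established for $e^{-t}$ on the half-line by R\'ev\'esz and Szokol \cite{RS}, and for $e^{-t^2}$ on the line by Nagy, R\'ev\'esz and Szokol \cite{NRS}. Many of the auxiliary results in these two papers hold for all smooth log-concave weights, which suggests asking whether the final theorems do as well.

We call $w$ \emph{admissible} if $Q\in C^4(a,b)$ is strictly convex and $w$ tends to $0$ at both endpoints. At an infinite endpoint the decay is then at least exponential. We write $q:=Q'$. The fundamental functions and the Lebesgue function are
\[
h_j(t):=\frac{w(t)}{w(x_j)}\prod_{l\ne j}\frac{t-x_l}{x_j-x_l},\qquad L(t):=\sum_{j=0}^n|h_j(t)|.
\]
The nodes determine the \emph{inner} intervals $I_i:=[x_{i-1},x_i]$, $1\le i\le n$, and the \emph{outer} intervals $I_0:=(a,x_0]$ and $I_{n+1}:=[x_n,b)$. Put
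\[
m_i(\xx):=\max_{I_i}L,\qquad \mol:=\max_i m_i,\qquad \mul:=\min_i m_i,\qquad \Lambda_n:=\inf_S\mol .
\]
Thus $\mol$ is the weighted norm of the interpolation operator. A system is \emph{optimal} if $\mol=\Lambda_n$, and \emph{equioscillating} if $\mol=\mul$. As in \cite{NRS}, the \emph{regular set} is $X:=\{\xx\in S:\mul(\xx)>1\}$. The main results of \cite{NRS} are the following three statements for the Hermite weight.
\begin{itemize}
\item[(B)] There is exactly one equioscillating system, and it is the only optimal system.
\item[(E)] Every non-optimal $\xx\in S$ satisfies $\mul(\xx)<\Lambda_n<\mol(\xx)$.
\item[(I)] If $\xx\in X$, $\xx'\in S$ and $m_i(\xx')\le m_i(\xx)$ for all $i$, then $\xx'=\xx$.
\end{itemize}

We prove two positive results. By Theorem \ref{th:pick}, all three statements hold in every degree if $w$ is admissible and $q$ is a Pick function. In fact the positivity of a $3\times3$ matrix of divided differences of $q$ suffices. This covers the Hermite weight and, for example,
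\[
t^\gamma e^{-t^\alpha}\ \ (1\le\alpha\le2)\ \text{ and }\ \frac1{\Gamma(t)}\ \text{ on }(0,\infty),\qquad
\cos^\gamma t\ \text{ on }\Big(-\frac\pi2,\frac\pi2\Big),
\]
where $\gamma>0$. It also covers the Jacobi weights with positive exponents, for which \cite{K84,K87} are close predecessors. By Theorem \ref{th:freud}, (B) holds for all large $n$ if $Q=|t|^\alpha$ with $\alpha\ge4$, or if $Q$ is a convex polynomial of degree at least two. For these weights (E) holds for all systems with $\mol\le n^{1/15}$.

Two negative results show that restrictions of this kind are needed. By Theorem \ref{th:rigid} and its corollary, a $C^2$ weight on the line which satisfies (I) for infinitely many $n$ is a Gaussian, and the range $1\le\alpha\le2$ above is exact for (I). By Theorem \ref{th:counter}, for every $n\ge2$ both (B) and (E) fail for some convex polynomial $Q$. So the degree threshold in Theorem \ref{th:freud} cannot be independent of the weight.

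For Freud weights other than the Hermite weight, we leave open the small degrees, the exponents $\alpha<4$, and (E) for systems with $\mol>n^{1/15}$. Weights which do not vanish at an endpoint, as in \cite{RS}, are not considered.

The proofs in \cite{Kilgore,BP,RS,NRS} place certain functions, built from the derivatives of the pieces of $L$, in a Chebyshev system of the right dimension. A general weight offers no such system. Instead we construct, for each $k$, an explicit displacement of the nodes which is meant to lower every $m_i$ with $i\ne k$. Its effect is a negative Wronskian term plus a positive combination of fourth divided differences of one function $\rho$ (Proposition \ref{p:identity}). For the Hermite weight $\rho$ is constant, and the construction is a dual form of the classical argument. The step from derivative matrices to minimax statements follows de Boor and Pinkus \cite{BP} and Shi \cite{Shi}. We use the Brouwer degree in place of Hadamard's theorem, since for Freud weights we control the derivatives only on a part of $X$.

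\section{The interval polynomials and the regular set}

In Sections 2--6 the weight is admissible. Let $\omega(t):=\prod_j(t-x_j)$ and $\beta_j:=1/(w(x_j)|\omega'(x_j)|)$. For $0\le i\le n+1$ put
\[
R_i(t):=\sum_{j<i}\frac{\beta_j}{t-x_j}-\sum_{j\ge i}\frac{\beta_j}{t-x_j},\qquad p_i:=\omega R_i .
\]
We abbreviate $R:=R_{n+1}=-R_0$ and $p:=p_{n+1}$. Since $|h_j|=w|\omega|\beta_j/|t-x_j|$, we have
\[
R_i=\sum_j\frac{\beta_j}{|t-x_j|}\quad\text{and}\quad L=w|p_i|\qquad\text{on }I_i .
\]
Moreover, $|wp_i|\le L$ everywhere, and $wp_i=\pm1$ at the nodes. We write $Df:=f'-qf$, so that $(wf)'=w\,Df$.

\begin{lemma}\label{l:zeros}
\begin{itemize}
\item[a)] The polynomial $p_i$ has only real zeros. It has one in the interior of each inner interval other than $I_i$, and none in $I_i$. In particular, $p$ has $n$ simple zeros $y_l\in(x_{l-1},x_l)$.
\item[b)] The function $\log L$ is strictly concave on $I_i$ and has a unique maximum point $z_i$ there. We have $m_i>1$ for $1\le i\le n$. Whenever $m_i>1$, the point $z_i$ is interior to $I_i$ and $Dp_i(z_i)=0$.
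\item[c)] The function $Dp$ has exactly $n+1$ zeros in $(a,b)$, ordered as $\xi_0<y_1<\xi_1<\dots<y_n<\xi_n$. If $\xx\in X$, then $\xi_0=z_0$ and $\xi_n=z_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $p_i(x_j)=\pm\beta_j\omega'(x_j)$, with the plus sign exactly for $j<i$. Hence $p_i$ changes sign on each inner interval other than $I_i$. This gives at least $n-1$ real zeros, and a) follows. On $I_i$,
\begin{equation}\label{curv}
-(\log L)''(t)=q'(t)+\sum_{p_i(y)=0}\frac1{(t-y)^2}.
\end{equation}
As $Q$ is strictly convex, $L=1$ at the nodes, and $L\to0$ at $a$ and $b$, we get b). For c), apply the same concavity argument to $\log|wp|$ between consecutive points of $a,y_1,\dots,y_n,b$.
\end{proof}

For $\xx\in X$ we put
\[
H:=[z_0,z_{n+1}],\qquad I_i':=I_i\cap H,\qquad d_i:=|I_i'|.
\]
Note that $L\ge1$ on $H$. The next formula takes the place of the interlacing theorems used in \cite{RS,NRS}.

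\begin{lemma}\label{l:wronski}
Let $W_{ik}:=R_i'R_k-R_iR_k'$. If $k<i$ and $K:=\{k,\dots,i-1\}$, then
\begin{equation}\label{wronski}
W_{ik}(t)=-2\sum_{j\in K}\sum_{l\notin K}\frac{\beta_j\beta_l|x_j-x_l|}{(t-x_j)^2(t-x_l)^2}.
\end{equation}
Further, the function $\phi_i:=R_i/R$ has the form
\begin{equation}\label{phi}
\phi_i(t)=\mathrm{const}-\sum_{l=1}^n\frac{c_{il}}{t-y_l},\qquad c_{il}\ge0,
\end{equation}
and it is constant only for $i=0$ and $i=n+1$.
\end{lemma}

\begin{proof}
Write $R_i=U+V$ and $R_k=U-V$, where $V=\sum_{j\in K}\beta_j/(t-x_j)$. Then $W_{ik}=2(V'U-VU')$. The pair $(j,l)$ contributes $\pm2\beta_j\beta_l(x_l-x_j)(t-x_j)^{-2}(t-x_l)^{-2}$, with the plus sign for $l<k$ and the minus sign for $l\ge i$. This is \eqref{wronski}. Finally, $\phi_i=p_i/p$ is bounded at infinity and has at most simple poles at the $y_l$. Its derivative $-W_{n+1,i}/R^2$ is positive for inner $i$ and zero for outer $i$.
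\end{proof}

Fix an increasing diffeomorphism $\chi:(a,b)\to(0,1)$, and let $s_i(\xx)$ be the length of $\chi(I_i)$. The coordinates $(s_0,\dots,s_{n+1})$ identify $S$ with the open simplex $\Sigma:=\{s_i>0,\ \sum s_i=1\}$.

\begin{lemma}\label{l:proper}
The $m_i$ are continuous on $S$. There is a function $\varpi$, depending only on $w$, $n$ and $\chi$, such that $\varpi(s)\to0$ as $s\to0$ and $m_i\le\varpi(s_i)\,\mol$ on $S$. In particular, the sets $\{\mol\le C\}$ are compact.
\end{lemma}

\begin{proof}
Transported by $\chi$, the weighted polynomials of degree at most $n$ form a finite dimensional subspace of $C[0,1]$, whose elements vanish at $0$ and $1$. The $h_j$ depend continuously on $\xx$ in this space, and its unit ball is equicontinuous. Each $h_j/\mol$ belongs to this ball and vanishes at one end of $\chi(I_i)$. This gives the inequality. Since $m_i\ge1$, the $s_i$ are bounded away from $0$ on $\{\mol\le C\}$.
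\end{proof}

For Freud-type weights, systems with $\mol=O(\log n)$ were found by Szabados \cite{Szabados}. We need a bound for \emph{every} equioscillating system, and obtain it from the following weak form of (E).

\begin{lemma}\label{l:weak}
With an absolute constant $C$, we have $\mul(\xx)\le C\log^2(n+8)$ for all $\xx\in S$.
\end{lemma}

\begin{proof}
We may assume $\xx\in X$. Let $\tau_i$ be the midpoint of $I_i'$. Since $\log L$ is concave and nonnegative on $I_i'$, we have $m_i\le L(\tau_i)^2$.

Put $f:=w|\omega|$. The function $f(t)/|t-x_j|$ is log-concave on $[\tau_j,\tau_{j+1}]$ and equals $1/\beta_j$ at $x_j$. Thus, with $\theta:=d_{j+1}/(d_j+d_{j+1})$,
\[
\beta_j\le\frac12\Big(\frac{d_j}{f(\tau_j)}\Big)^{\theta}\Big(\frac{d_{j+1}}{f(\tau_{j+1})}\Big)^{1-\theta}.
\]
By the inequality of the means, $d_j^\theta d_{j+1}^{1-\theta}\le2u_j$, where $u_j:=\min(d_j,d_{j+1})$.

Let $\ve:=1/\log(n+8)<1/2$, and choose $i$ minimizing $f(\tau_i)d_i^{-\ve}$. Then $f(\tau_i)\beta_j\le d_i^\ve u_j^{1-\ve}$ for all $j$. With $r:=\ve/(1-\ve)$, H\"older's inequality gives
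\[
L(\tau_i)\le\sum_j\frac{d_i^\ve u_j^{1-\ve}}{|\tau_i-x_j|}\le(n+1)^\ve\Big(\sum_j\frac{d_i^r u_j}{|\tau_i-x_j|^{1+r}}\Big)^{1-\ve}.
\]
An endpoint of $I_i$ contributes at most $2^{1+r}$ to the last sum. For any other node, $u_j$ is at most the length of the adjacent interval on the side of $\tau_i$. So these nodes contribute at most $2d_i^r\int_{d_i/2}^\infty t^{-1-r}dt=2^{1+r}/r$ in total. Hence $L(\tau_i)\le C\log(n+8)$.
\end{proof}

\section{Derivatives of the local maxima functions}

The first lemma goes back to Kilgore and Cheney \cite{KC}, and the second is implicit in \cite{NRS}. We include the short proofs.

\begin{lemma}\label{l:der}
Suppose $m_i(\xx)>1$, and let $P_i=\pm wp_i$ agree with $L$ on $I_i$. Then $m_i$ is continuously differentiable near $\xx$, and $\partial m_i/\partial x_j=-h_j(z_i)P_i'(x_j)$. Equivalently,
\begin{equation}\label{der}
R_i(z_i)\,\frac{\partial\log m_i}{\partial x_j}=\frac{Dp_i(x_j)}{\omega'(x_j)(x_j-z_i)}.
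\end{equation}
\end{lemma}

\begin{proof}
Differentiating the identities $P_i(x_l)=\pm1$ with respect to $x_j$, we see that the weighted polynomial $\partial P_i/\partial x_j$ equals $-P_i'(x_j)h_j$. For systems near $\xx$, the number $m_i$ is the maximum of $P_i$ over a fixed compact neighbourhood of $z_i$, and it is attained at a single point. Such a maximum is continuously differentiable, and its gradient is that of $P_i$ at the maximum point.
\end{proof}

\begin{lemma}\label{l:descent}
If $\xx\in S\setminus X$, there is a direction in which every $m_i$ with $m_i(\xx)>1$ has a negative derivative.
\end{lemma}

\begin{proof}
By symmetry, assume $m_{n+1}=1$. Then $Dp(x_n)\le0$. Since $p_i=\phi_ip$, we have
\begin{equation}\label{leibniz}
Dp_i=p\,\phi_i'+\phi_i\,Dp .
\end{equation}
Here $p(x_n)>0$, and $\phi_i(x_n)=-1$ for $i\le n$. By \eqref{phi} and \eqref{der}, $\partial m_i/\partial x_n>0$ for inner $i$. If $m_0>1$, we get in the same way $\partial m_0/\partial x_n\ge0$, and also $\partial m_0/\partial x_0=-h_0(z_0)P_0'(x_0)>0$. So we decrease $x_n$ at unit speed and $x_0$ at a sufficiently small positive speed.
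\end{proof}

\section{Signs of the directional derivatives}

Let $\xx\in X$, and let $\Xi$ be the polynomial with zeros $\xi_0,\dots,\xi_n$ and the same leading coefficient as $p$. By Lemma \ref{l:zeros}\,c),
\[
\frac{p(t)}{\Xi(t)}=\sum_{l=0}^n\frac{\nu_l}{t-\xi_l},\qquad
\frac{p'(t)}{\Xi(t)}=\sum_{l=0}^n\frac{\nu_lq(\xi_l)}{t-\xi_l},\qquad \nu_l>0,\quad\sum_l\nu_l=1 .
\]
With square brackets denoting divided differences, it follows that
\begin{equation}\label{M}
M(t):=-\frac{Dp(t)}{\Xi(t)}=\sum_{l=0}^n\nu_l\,q[\xi_l,t].
\end{equation}
This is a discrete analogue of the familiar factor in the density of a weighted equilibrium measure.

Expanding $p'/\Xi$ at infinity gives $\sum\nu_lq(\xi_l)=0$ and $\sum\nu_l\xi_lq(\xi_l)=n$. Hence, with $\bar\xi:=\sum\nu_l\xi_l$,
\begin{equation}\label{Mlower}
n=\sum_l\nu_l(\xi_l-\bar\xi)\big(q(\xi_l)-q(t)\big)\le|H|^2M(t)\qquad(t\in H).
\end{equation}
So $\rho:=1/M$ is a positive $C^2$ function on $H$.

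\begin{definition}
For $0\le k\le n+1$ let
\[
\vv_k:=\Big(\frac{\rho(x_j)}{x_j-z_k}\Big)_{j=0}^n .
\]
We say that $\xx\in X$ has \emph{Property (Z)} if $\partial_{\vv_k}m_i(\xx)<0$ whenever $i\ne k$ and $\{i,k\}\ne\{0,n+1\}$.
\end{definition}

If $g\in C^2$ and $\Psi$ is rational with a pole of order at most three at a point $c$, the residue of $g\Psi$ at $c$ is defined by Taylor expansion of $g$. It depends only on the function $g\Psi$ near $c$.

\begin{proposition}\label{p:identity}
Let $\xx\in X$ and $i\ne k$. Put $\Psi(t):=R(t)\phi_i'(t)/((t-z_i)(t-z_k))$. Then
\begin{equation}\label{identity}
R_i(z_i)\,\partial_{\vv_k}\log m_i=-\frac{\rho(z_k)\,|W_{ik}(z_k)|}{R_k(z_k)\,|z_i-z_k|}+E_{ik},
\end{equation}
where
\begin{equation}\label{E}
E_{ik}:=\sum\Res(\rho\Psi)=\sum_{j=0}^n\sum_{l=1}^n\beta_jc_{il}\;\rho[x_j,y_l,y_l,z_i,z_k].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{leibniz} and \eqref{M},
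\[
\frac{\rho\,Dp_i}{\omega\,(t-z_i)(t-z_k)}=\rho\Psi-\frac{\phi_i\,\Xi}{\omega\,(t-z_i)(t-z_k)} .
\]
We sum the residues of both sides over $H$. The last term is rational, has all its poles in $H$, and is $O(t^{-2})$ at infinity, so it contributes nothing.

On the left, the residues at the nodes add up to the left side of \eqref{identity}, by \eqref{der}. There is no residue at $z_i$, because $Dp_i(z_i)=0$. Since $q(z_k)=p_k'(z_k)/p_k(z_k)$, the residue at $z_k$ is
\[
\frac{\rho(z_k)\,W_{ik}(z_k)}{R_k(z_k)(z_k-z_i)} .
\]
It is nonnegative by \eqref{wronski}, and \eqref{identity} follows. To obtain the second expression in \eqref{E}, insert $R=\sum\beta_j/(t-x_j)$ and $\phi_i'=\sum c_{il}/(t-y_l)^2$, and use the residue formula for divided differences.
\end{proof}

The first term on the right of \eqref{identity} is strictly negative unless $\{i,k\}=\{0,n+1\}$, in which case it vanishes. Also, $E_{ik}=0$ for outer $i$. Thus Property (Z) only requires control of $E_{ik}$ for inner $i$.

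\begin{definition}
An admissible weight satisfies \emph{Condition (H)} if $Q\in C^6(a,b)$ and, for all $s,t\in(a,b)$, the Hankel matrix
\[
\Big(\frac1{(i+j)!}\,\frac{\partial^{\,i+j}}{\partial t^{\,i+j}}\,q[s,t]\Big)_{i,j=0}^2
\]
is positive semidefinite.
\end{definition}

Recall that $q$ is a \emph{Pick function} on $(a,b)$ if
\[
q(t)=A+Bt+\int_{\RR\setminus(a,b)}\Big(\frac1{u-t}-\frac u{1+u^2}\Big)d\mu(u),\qquad A\in\RR,\ B\ge0,\ \mu\ge0,
\]
see \cite{Donoghue}. In this case
\[
\frac1{r!}\frac{\partial^r}{\partial t^r}q[s,t]=B\,\delta_{r0}+\int\frac1{(u-t)^r}\,\frac{d\mu(u)}{(u-s)(u-t)} .
\]
As $(u-s)(u-t)>0$, these numbers are the moments of a positive measure. So Condition (H) holds. The examples in the Introduction come from the Pick functions $t$, $-1/t$, $t^{\alpha-1}$ for $1\le\alpha\le2$, $\Gamma'/\Gamma$, $\tan t$ and $1/(\pm1-t)$.

\begin{proposition}\label{p:H}
Under Condition (H), every $\xx\in X$ has Property (Z).
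\end{proposition}

\begin{proof}
By \eqref{E} and the mean value theorem for divided differences, it suffices to show $\rho^{(4)}\le0$ on $H$. Fix $t\in H$ and put $\mu_r:=M^{(r)}(t)/(r!M(t))$. By \eqref{M}, the matrix $(\mu_{i+j})_{i,j=0}^2$ is positive semidefinite. Inverting the Taylor expansion of $M$, we find
\[
-\frac{M(t)\rho^{(4)}(t)}{24}=\mu_4-2\mu_1\mu_3-\mu_2^2+3\mu_1^2\mu_2-\mu_1^4 .
\]
The right side is the value of the quadratic form of that matrix at $(\mu_1^2-\mu_2,\,-\mu_1,\,1)$.
\end{proof}

\section{Freud weights in large degree}

For Freud weights the term $E_{ik}$ need not be negative. We show that it is dominated by the Wronskian term when the Lebesgue constant is not too large.

\begin{proposition}\label{p:freud}
Let $(a,b)=\RR$. Let $Q=|t|^\alpha$ with $\alpha\ge4$, or let $Q$ be a convex polynomial of degree $\alpha\ge2$. For all sufficiently large $n$, every $\xx\in X$ with $\mol(\xx)\le n^{1/15}$ has Property (Z).
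\end{proposition}

\begin{proof}
Put $\Lambda:=n^{1/15}$, and assume $\log\Lambda\ge1$. The positive constants $c,C$ depend only on the weight. The substitution $t\mapsto n^{1/\alpha}t$ changes neither the $m_i$ nor Property (Z). So we may assume $Q=nV_n$, where $V_n(t)\ge ct^2-C$ and, for some $0<\eta<1$, the $V_n$ are bounded in $C^{4,\eta}$ on each compact interval.

\smallskip
\emph{Step 1: the size of $H$ and $\rho$.} From $|wp|\le\Lambda$ we get $|p|\le e^{Cn}$ on $[-1,1]$. By Chebyshev's inequality, $|p(t)|\le e^{Cn}(2|t|)^n$ for $|t|\ge1$. Since $|wp|\ge1$ at $z_0$ and $z_{n+1}$, it follows that $H\subset[-C,C]$. Now use \eqref{M}, \eqref{Mlower} and $q[s,t]=\int_0^1q'(s+\theta(t-s))d\theta$. They give
\begin{equation}\label{rho}
\rho\ge c/n\ \text{ on }H,\qquad \|\rho\|_{C^{2,\eta}(H)}\le C/n .
\end{equation}

\smallskip
\emph{Step 2: the gaps.} On $I_k'$ we have $0\le\log L\le\log\Lambda$. Comparing the midpoint with the endpoints in \eqref{curv}, we obtain
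\begin{equation}\label{gap0}
d_k^2\,\min_{t\in I_k'}\sum_{p_k(y)=0}\frac1{(t-y)^2}\le8\log\Lambda .
\end{equation}
At least $n-1$ of the zeros lie in $H$, and so
\begin{equation}\label{gap}
d_k^2\le\frac{C\log\Lambda}n\qquad(0\le k\le n+1).
\end{equation}
Next let $I_l$ be an inner interval adjacent to $I_k$. It contains a zero $y$ of $p_k$, at some distance $r<d_l$ from $I_k'$. The function $L(t)/|t-y|$ is still log-concave on $I_k'$. The same comparison now gives $\Lambda^2\ge(r+d_k/2)^2/(r(r+d_k))\ge d_k/(4r)$. Hence
\begin{equation}\label{ratio}
d_k\le4\Lambda^2d_l\qquad(|k-l|=1,\ 1\le l\le n).
\end{equation}

\smallskip
\emph{Step 3: the numbers $\beta_j$.} With $\delta_j:=\min_{l\ne j}|x_l-x_j|$, we claim that
\begin{equation}\label{beta}
\sum_{l\ne j}\frac{\beta_l}{|x_l-x_j|}\le C\Lambda^2\,\frac{\beta_j}{\delta_j}.
\end{equation}
Let $I_k$ be an inner interval of length $\delta_j$ with endpoint $x_j$. To each node $x_l\notin I_k$ assign the zero $y$ of $p_k$ in the interval adjacent to $x_l$ on the side of $I_k$. These zeros are distinct, and $|t-y|\le|t-x_l|\le2|x_j-x_l|$ for $t\in I_k$. So \eqref{gap0} yields $\sum_{l\ne j}(x_j-x_l)^{-2}\le(1+32\log\Lambda)/\delta_j^2$. Since $q'\le Cn$ near $H$, we get, using \eqref{gap},
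\[
-(\log h_j)''(t)=q'(t)+\sum_{l\ne j}\frac1{(t-x_l)^2}\le\frac{C\log\Lambda}{\delta_j^2}\qquad(|t-x_j|\le\delta_j/2).
\]
Choose $t$ with $|t-x_j|=\delta_j/(2\sqrt{\log\Lambda})$ and $h_j'(x_j)(t-x_j)\ge0$. Then $h_j(t)\ge c$, and therefore
\[
\sum_{l\ne j}\frac{\beta_l\,|t-x_j|}{\beta_j\,|t-x_l|}=\sum_{l\ne j}\frac{|h_l(t)|}{h_j(t)}\le C\Lambda .
\]
As $|t-x_l|\le\frac32|x_j-x_l|$, this proves \eqref{beta}.

\smallskip
It remains to compare the two terms of \eqref{identity} for inner $i$. By reflection we may assume $k<i\le n$. Put $\beta^+:=\sum_{j\ge i}\beta_j$.

\smallskip
\emph{Step 4: the term $E_{ik}$.} We use Dyn'kin's extension theorem \cite{Dynkin}: a function $g\in C^{2,\eta}(\RR)$, supported in a fixed interval, has a $C^1$ extension $\tilde g$ to $\mathbb C$, supported in a fixed disc, with $|\bar\partial\tilde g(\zeta)|\le C\|g\|_{C^{2,\eta}}|\im\zeta|^{1+\eta}$. We apply it to $\rho$, first continued beyond $H$ by its second order Taylor polynomials and cut off.

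Since $R(y_l)=0$, the poles of $\Psi$ have order at most two. Also, $\Psi$ is the sum of its principal parts. The Cauchy--Green formula for $\rho$ and its derivative therefore gives
\[
E_{ik}=-\frac1\pi\iint\bar\partial\tilde\rho(\zeta)\,\Psi(\zeta)\,dA(\zeta).
\]
By \eqref{phi}, $|\im\zeta|\,|\phi_i'(\zeta)|\le|\im\phi_i(\zeta)|\le|1-\phi_i(\zeta)|$. Moreover, $R\,(1-\phi_i)=2\sum_{j\ge i}\beta_j/(\zeta-x_j)$. Thus
\[
|\Psi(\zeta)|\le\frac2{|\im\zeta|\,|z_i-z_k|}\sum_{j\ge i}\frac{\beta_j}{|\zeta-x_j|}\Big(\frac1{|\zeta-z_i|}+\frac1{|\zeta-z_k|}\Big).
\]
By the Cauchy--Schwarz inequality, the integral of $|\Psi|$ along a horizontal line is at most $4\pi\beta^+/(|\im\zeta|^2|z_i-z_k|)$. Together with \eqref{rho}, this shows
\begin{equation}\label{Ebound}
|E_{ik}|\le\frac{C\beta^+}{n\,|z_i-z_k|}.
\end{equation}

\smallskip
\emph{Step 5: the Wronskian term.} Write $z:=z_k$ and $K:=\{k,\dots,i-1\}$. Split $R_k(z)=\sigma+\sigma'$, where
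\[
\sigma:=\sum_{l\notin K}\frac{\beta_l}{|z-x_l|}\ge c\beta^+,\qquad\sigma':=\sum_{l\in K}\frac{\beta_l}{|z-x_l|}.
\]
The ratio $|x_l-x_k|/|x_l-z|$ is at least $1$ for $l<k$. For $l\ge i$ it is at least $d_{k+1}/(d_k+d_{k+1})\ge1/(5\Lambda^2)$, by \eqref{ratio}. Keeping only $j=k$ in \eqref{wronski}, we get
\[
|W_{ik}(z)|\ge\frac{2\beta_k\,\sigma}{5\Lambda^2(x_k-z)^2}.
\]
By \eqref{ratio} we also have $x_k-z\le d_k\le4\Lambda^2\delta_k$. Hence \eqref{beta} gives
\[
\beta^+R_k(z)\le C\sigma(\beta^++\sigma')\le C\sigma\Big(\frac{\beta_k}{x_k-z}+\sum_{l>k}\frac{\beta_l}{x_l-x_k}\Big)\le C\Lambda^4\,\frac{\beta_k\,\sigma}{x_k-z}.
\]
Combining these estimates with \eqref{rho} and \eqref{gap}, we arrive at
\[
\frac{\rho(z)\,|W_{ik}(z)|}{R_k(z)\,|z_i-z_k|}\ge\frac{c\beta^+}{n\,|z_i-z_k|}\cdot\frac{\sqrt n}{\Lambda^6\sqrt{\log\Lambda}}.
\]
The last factor tends to infinity, so for large $n$ this exceeds the bound \eqref{Ebound}.
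\end{proof}

\section{The minimax equioscillation theorems}

Let $\one:=(1,\dots,1)\in\RR^{n+2}$, and let $\Pi$ be the orthogonal projection onto $\one^\perp$.

\begin{lemma}\label{l:PF}
Suppose that $\xx\in X$ has Property (Z). Let $J$ arise from the $(n+2)\times(n+1)$ matrix $(\partial m_i/\partial x_j)$ by multiplying its rows by positive numbers.
\begin{itemize}
\item[a)] The range of $J$ is $\lambda^\perp$ for a vector $\lambda$ with positive entries.
\item[b)] The map $\Pi J:\RR^{n+1}\to\one^\perp$ is invertible. With respect to fixed bases, the sign of its determinant depends only on $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $z_0<x_0<z_1<\dots<x_n<z_{n+1}$, we have
\[
\frac{\omega(t)}{\prod_k(t-z_k)}=\sum_k\frac{\pi_k}{t-z_k}\qquad\text{with }\pi_k>0 .
\]
Evaluating at the nodes gives $\sum\pi_k\vv_k=0$. So the matrix $T$ with columns $\pi_k\vv_k$ satisfies $T\one=0$.

The square matrix $JT$ has zero row sums. Its off-diagonal entries are negative, except for two corner entries which vanish, so it is irreducible. By the Perron--Frobenius theorem, $0$ is a simple eigenvalue with a positive left eigenvector $\lambda$, and all other eigenvalues have positive real part. Thus $JT$ has rank $n+1$, and a) follows.

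The determinant of $\Pi JT$ on $\one^\perp$ is the product of the nonzero eigenvalues of $JT$, so it is positive. Take the projections of the first $n+1$ unit vectors as a basis of $\one^\perp$. The determinant of $T:\one^\perp\to\RR^{n+1}$ is then a positive multiple of the Cauchy determinant $\det\big((x_j-z_k)^{-1}\big)_{j,k=0}^n$. Its sign is fixed by the order of the points. This proves b).
\end{proof}

\begin{proposition}\label{p:degree}
Let $\gamma_0,\dots,\gamma_{n+1}>0$ and $f_i:=(m_i-1)/\gamma_i$. Call $\xx$ \emph{balanced} if $f_0(\xx)=\dots=f_{n+1}(\xx)$.
\begin{itemize}
\item[a)] Balanced systems and minimizers of $\max_if_i$ exist, and they all lie in $X$.
\item[b)] If they all have Property (Z), then there is exactly one balanced system, and it is the only minimizer.
\end{itemize}
\end{proposition}

\begin{proof}
We have $f_1>0$ everywhere, so balanced systems lie in $X$. Minimizers exist by Lemma \ref{l:proper} and lie in $X$ by Lemma \ref{l:descent}.

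Consider the continuous map $\Phi:=(f_0,\dots,f_{n+1})/\sum f_i$ from $\Sigma$ to its closure. Balanced systems are the preimages of the barycentre. By Lemma \ref{l:proper},
\[
\Phi_i\le C\,\frac{m_i-1}{\mol-1}\le C\,\frac{m_i}{\mol}\le C\varpi(s_i),\qquad C:=\frac{\max\gamma_l}{\min\gamma_l}.
\]
Choose $0<\delta<1/(n+2)$ such that $s_i\le\delta$ implies $\Phi_i<1/(n+2)$. All balanced systems then lie in the simplex $\{\min s_i>\delta\}$. On its boundary, the linear homotopy from the identity to $\Phi$ avoids the barycentre. So $\Phi$ has degree $1$ with respect to the barycentre, and a) is proved.

At a balanced system, the derivative of $\Phi$ with respect to $\xx$ is $\Pi J/(n+2)$, where $J=(\partial\log f_i/\partial x_j)$. Under the hypothesis of b), Lemma \ref{l:PF}\,b) shows that all balanced systems are regular points of $\Phi$ with the same local degree. Hence there is exactly one.

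Finally, suppose that a minimizer has $f_k<\max_if_i$ for some $k$. By Lemma \ref{l:PF}\,a), there is a direction which lowers every $f_i$ with $i\ne k$. This is impossible, so every minimizer is balanced.
\end{proof}

\begin{theorem}\label{th:pick}
Let $w=e^{-Q}$ be admissible. Suppose that $Q'$ is a Pick function or, more generally, that Condition (H) holds. Then (B), (E) and (I) hold for every $n\ge1$. Moreover,
\[
\xx\longmapsto\Big(\log\frac{m_i(\xx)-1}{m_{i-1}(\xx)-1}\Big)_{i=1}^{n+1}
\]
is a $C^1$ diffeomorphism of $X$ onto $\RR^{n+1}$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:H}, part b) of Proposition \ref{p:degree} applies to every choice of the $\gamma_i$. The choice $\gamma_i=1$ gives (B).

For (I), take $\gamma_i:=m_i(\xx)-1$. Then $\xx$ is balanced, so it is the only minimizer of $\max f_i$. As $\max f_i(\xx')\le1=\max f_i(\xx)$, we get $\xx'=\xx$.

If $\mul(\xx)\ge\Lambda_n$, then $\xx\in X$, and (I), applied with the optimal system as $\xx'$, shows that $\xx$ is optimal. This gives (E).

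The displayed map is bijective because each choice of the $\gamma_i$ has exactly one balanced system. It is a local diffeomorphism by Lemma \ref{l:PF}\,b).
\end{proof}

\begin{theorem}\label{th:freud}
Let $w=e^{-Q}$ on $\RR$, where $Q=|t|^\alpha$ with $\alpha\ge4$, or $Q$ is a convex polynomial of degree at least two. Then (B) holds for all $n\ge n_0(w)$. For these $n$, every non-optimal system with $\mol(\xx)\le n^{1/15}$ satisfies $\mul(\xx)<\Lambda_n<\mol(\xx)$.
\end{theorem}

\begin{proof}
Take $\gamma_i=1$. By Lemma \ref{l:weak}, every equioscillating system has $\mol\le C\log^2(n+8)$. Such a system exists by Proposition \ref{p:degree}\,a), so every optimal system obeys the same bound. For large $n$ all these systems have Property (Z), by Proposition \ref{p:freud}. Proposition \ref{p:degree}\,b) now gives (B).

Let $\xx$ maximize $\mul$ on the compact set $\{\mol\le n^{1/15}\}$. Then $\mul(\xx)\ge\Lambda_n>1$, so $\xx$ lies in $X$ and has Property (Z). Suppose that $\xx$ does not equioscillate. By Lemma \ref{l:PF}\,a), some direction lowers the $m_i$ which equal $\mol(\xx)$ and raises all the others. A small step in this direction stays in the set and increases $\mul$, a contradiction. So the optimal system is the only maximizer, which proves the second assertion.
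\end{proof}

\section{Limitations to intertwining}

Here $w=e^{-Q}$ need not be log-concave. We assume only that it is positive and continuous, and that $w(t)(1+|t|)^n\to0$ at both endpoints for every $n$. A quotient below which involves an infinite endpoint is read as $1$.

\begin{theorem}\label{th:rigid}
Let $Q$ be of class $C^2$ near two points $t_0,t_1\in(a,b)$, possibly equal. Suppose that some number $\theta$ satisfies
\[
\theta>\max\Big\{\frac{t_1-a}{t_0-a},\ \frac{b-t_1}{b-t_0}\Big\},\qquad\theta^2Q''(t_1)<Q''(t_0).
\]
Then for every sufficiently large $n$ there are $\xx,\xx'\in S$ with $1<m_i(\xx')<m_i(\xx)$ for all $i$.
\end{theorem}

\begin{proof}
We cluster all nodes near one point. Fix $n\ge2$ and $u_j:=j-n/2$. A superscript $0$ refers to unweighted interpolation at the $u_j$. For $c\in\{t_0,t_1\}$ put
\[
\kappa(c):=q'(c)+\frac{q(c)^2}n,\qquad A:=\frac{q(c)}n,\qquad B:=A^2+\frac{\kappa(c)}{2n},\qquad\psi(x):=c+x+Ax^2+Bx^3 .
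\]
For small $s>0$ let $\xx(c,s)$ have the nodes $\psi(su_j)$. Then
\[
h_j(\psi(su))=h_j^0(u)\,e^{Q(\psi(su_j))-Q(\psi(su))}\prod_{l\ne j}\frac{\psi[su,su_l]}{\psi[su_j,su_l]} .
\]
Up to terms of smaller than second order,
\begin{align*}
\log\psi[x,y]&=A(x+y)+(B-A^2/2)(x^2+y^2)+(B-A^2)xy,\\
Q(\psi(x))-Q(c)&=nAx+n(B-A^2/2)x^2 .
\end{align*}
Since $\sum_{l\ne j}u_l=-u_j$, it follows that, uniformly for $u\in[u_0,u_n]$,
\[
L(\psi(su))=L^0(u)+\frac{\kappa(c)s^2}{2n}\,g(u)+o(s^2),\qquad g(u):=\sum_j|h_j^0(u)|\,u_j(u_j-u).
\]
By symmetry, $\sum\beta_j^0u_j=0$. So on $(u_{i-1},u_i)$ we have $g=-2|\omega^0|\sum_{j<i}\beta_j^0u_j>0$. On this interval $L^0$ is strictly log-concave and has a unique maximum point $z_i^0$. Hence
\begin{equation}\label{inner}
m_i(\xx(c,s))=m_i^0+\frac{\kappa(c)s^2}{2n}\,g(z_i^0)+o(s^2)\qquad(1\le i\le n),
\end{equation}
where $m_i^0>1$ and $g(z_i^0)>0$.

Next, $s^nL(t)\to\big(\sum\beta_j^0\big)w(t)|t-c|^n/w(c)$ uniformly on $(a,b)$ as $s\to0$. Therefore
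\begin{equation}\label{outer}
s^nm_{n+1}(\xx(c,s))\to\frac{\sum\beta_j^0}{w(c)}\,G_n(c),\qquad G_n(c):=\sup_{t>c}w(t)(t-c)^n .
\end{equation}
If $b$ is finite, then $G_n(c)^{1/n}\to b-c$ as $n\to\infty$. If $b=\infty$, then $G_n(c)^{1/n}\to\infty$. In that case the maximum points tend to infinity, and so $(G_n(t_1)/G_n(t_0))^{1/n}\to1$. In both cases, for large $n$,
\[
\frac{G_n(t_1)}{w(t_1)}<\theta^n\,\frac{G_n(t_0)}{w(t_0)} .
\]
The corresponding statements hold for $m_0$. For large $n$ we also have $\theta^2\kappa(t_1)<\kappa(t_0)$. Fix such an $n$. By \eqref{inner} and \eqref{outer}, the systems $\xx:=\xx(t_0,s)$ and $\xx':=\xx(t_1,\theta s)$ have the required property when $s$ is small.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[a)] Let $(a,b)=\RR$ and $Q\in C^2(\RR)$. Then (I) holds for infinitely many $n$ if and only if $Q$ is a quadratic polynomial.
\item[b)] For $w=\exp(-|t|^\alpha)$ on $\RR$ with $\alpha>1$, $\alpha\ne2$, property (I) fails for all large $n$.
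\item[c)] For $w=t^\gamma e^{-t^\alpha}$ on $(0,\infty)$ with $\alpha,\gamma>0$, property (I) holds for all $n$ if and only if $1\le\alpha\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
The positive assertions follow from Theorem \ref{th:pick}. On $\RR$, any two points with $Q''(t_1)<Q''(t_0)$ satisfy the hypothesis of Theorem \ref{th:rigid}, with $\theta>1$ close to $1$. This gives a) and b).

In c), if $\alpha>2$, then $Q''$ is eventually increasing. We take large $t_1<t_0$ and $\theta>1$ close to $1$. If $\alpha<1$, then $Q''$ is eventually negative. We take $t_0=t_1$ large and $\theta=2$.
\end{proof}

\section{Counterexamples to the Bernstein and Erd\H os Conjectures}

\begin{theorem}\label{th:counter}
Fix $n\ge2$ and consider on $\RR$ the admissible weights $w_N=e^{-Q_N}$ with
\[
Q_N(t)=t^{2N^2}+\Big(\frac{1-t}2\Big)^{2N}.
\]
For all sufficiently large integers $N$, no optimal system equioscillates, and some $\xx\in S$ satisfies $\mul(\xx)>\Lambda_n$. For $n=2$ the same is true for the even weights given by
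\[
Q_N(t)=t^{2N^2}+N^{-1}\sqrt{t^2+N^{-2}} .
\]
\end{theorem}

\begin{proof}
An equioscillating system exists by Proposition \ref{p:degree}\,a). If it is not optimal, it has $\mul>\Lambda_n$. So it suffices to refute the assumption that, for infinitely many $N$, some system $\xx=\xx(N)$ is both optimal and equioscillating. We pass to subsequences without further mention.

Both families have the following properties as $N\to\infty$.
\begin{itemize}
\item[(i)] We have $w_N\le1$, and $w_N\to1$ locally uniformly on $(-1,1)$. For each $\ve>0$, $(1+|t|)^nw_N(t)\to0$ uniformly for $|t|\ge1+\ve$.
\item[(ii)] If $t_N\to1$, then $w_N(t)\le(1+o(1))w_N(t_N)$ uniformly for $t\ge t_N$. The symmetric statement holds at $-1$.
\end{itemize}
For (ii), note that $Q_N(t)\ge t_N^{2N^2}=Q_N(t_N)-o(1)$ when $t\ge t_N$, and that $w_N$ is increasing on $(-\infty,0]$.

\smallskip
\emph{The limit system.} Comparison with fixed nodes in $(-1,1)$ shows that $\mol(\xx)$ stays bounded. So the polynomials $g_j:=h_j/w_N$ are bounded on $[-1/2,1/2]$, and we may assume that they converge. Since $w_N(x_j)g_j(x_j)=1$, property (i) lets us assume $x_j\to x_j^*\in[-1,1]$. The $x_j^*$ are distinct, because $g_j(x_j)\ge1$ and $g_j(x_l)=0$ for $l\ne j$.

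Let $L^*$ be the unweighted Lebesgue function of the $x_j^*$. Then $\lim L\ge L^*$ on $(-1,1)$. As $n\ge2$, we have $L^*>1$ between the nodes. So the common value of the $m_i$ stays above a constant greater than $1$.

Suppose $x_n^*=1$. By (ii), for $x_n\le t\le1+\ve$,
\[
L(t)\le(1+o(1))\,w_N(x_n)\sum_j|g_j(t)|\le1+O(\ve)+o(1).
\]
For $t\ge1+\ve$, $L$ tends to $0$ uniformly. Hence $m_{n+1}\to1$, a contradiction. So $x_n^*<1$, and likewise $x_0^*>-1$.

It follows that $L\to L^*$ locally uniformly on $(-1,1)$. The maximum points are bounded, so we may assume $z_i\to z_i^*$. No $z_i^*$ is one of the $x_j^*$, since the $m_i$ stay away from $1$. Consequently the numbers $\pi_{ij}:=|h_j(z_i)|/m_i$ have positive limits.

\smallskip
\emph{Dilation.} Move the nodes in the direction $\vv:=(x_j-c)_{j=0}^n$, for some $c\in\RR$. The unweighted fundamental polynomials are affine invariant, and $L'(z_i)=0$. Therefore
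\begin{equation}\label{dilation}
\partial_\vv\log m_i=\sum_j\pi_{ij}F(x_j)-F(z_i),\qquad F(t):=(t-c)\,Q_N'(t).
\end{equation}
We show that all these derivatives are negative for large $N$, which contradicts optimality.

For the first family take $c:=z_0$. We have
\[
Q_N'(t)=2N^2t^{2N^2-1}-N\Big(\frac{1-t}2\Big)^{2N-1}.
\]
On compact subsets of $(-1,1)$ the first term is negligible against the second. Hence $F(x_0)<0$. The values of $F$ at $x_1,\dots,x_n$ and $z_1,\dots,z_n$ are $o(|F(x_0)|)$, because the limits of these points lie strictly between $x_0^*$ and $1$. Further, $F(z_0)=0$. Finally, $F(z_{n+1})>0$, since
\begin{equation}\label{outercrit}
Q_N'(z_{n+1})=\frac{p'(z_{n+1})}{p(z_{n+1})}=\sum_l\frac1{z_{n+1}-y_l}.
\end{equation}
So \eqref{dilation} is negative for every $i$.

For the second family, with $n=2$, we first identify the limit system. If its gaps are $d$ and $d'$, the inner maxima of $L^*$ are
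\[
1+\frac{d^2}{2d'(d+d')}\qquad\text{and}\qquad1+\frac{d'^2}{2d(d+d')}.
\]
These are equal, so $d=d'$. By (i), the outer maxima tend to $L^*(-1)$ and $L^*(1)$, which are therefore equal too. Hence the limit system is $(-d,0,d)$. Then $z_2^*=d/2$, and $(\pi_{20},\pi_{21},\pi_{22})\to(0.1,\,0.6,\,0.3)$.

Take $c:=0$. Then $NF(t)\to|t|$ locally uniformly on $(-1,1)$. By \eqref{dilation},
\[
N\,\partial_\vv\log m_2\to0.4\,d-0.5\,d<0 .
\]
Also $F(x_j)\to0$, while $F(z_3)$ stays above a positive constant by \eqref{outercrit}. So $\partial_\vv\log m_3<0$ for large $N$. The indices $0$ and $1$ are symmetric.
\end{proof}

\end{document}
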